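\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbf T}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\g}{\mathfrak g}
\newcommand{\GG}{\mathfrak G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\sC}{\mathsf C}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sS}{\mathsf S}
\newcommand{\flow}{\mathsf F}
\newcommand{\dd}{\mathrm d}
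\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\bPsi}{\boldsymbol\Psi}
\newcommand{\bPi}{\boldsymbol\Pi}
\DeclareMathOperator{\dv}{div}

\title{Gauge covariance of stochastic Yang--Mills--Higgs in 3D\\ via a covariant regularisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chandra, Chevyrev, Hairer and Shen that exactly one mass renormalisation makes the stochastic Yang--Mills--Higgs flow on $\T^3$ gauge covariant in law, and that this flow induces a Markov process on gauge orbits. We let the noise reach the gauge field through two heavy auxiliary fields. The resulting system is exactly covariant, has additive noise, and obeys the same power counting as the original equation. The regulator appears only in the integration kernel, so covariance passes to the limit by continuity in that kernel. Local existence and the required properties of the state space are proved along the way.
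\end{abstract}

\tableofcontents

\section{Introduction}

This article gives a new proof that the Langevin dynamic of the Yang--Mills--Higgs (YMH) measure on $\T^3$ can be renormalised in a gauge covariant way, a theorem of Chandra, Chevyrev, Hairer and Shen \cite{CCHS}.

Let $G$ be a compact Lie group acting orthogonally on a Euclidean space $V$, possibly $\{0\}$, and give its Lie algebra $\g$ an invariant inner product. A configuration is a map $X=(A,\Phi)$ from $\T^3$ to $E=\g^3\oplus V$. The action $\int|F_A|^2+|\dd_A\Phi|^2+m^2|\Phi|^2+\frac12|\Phi|^4$ is unchanged by the gauge transformations
\[
g\cdot(A,\Phi)=(\mathrm{Ad}_gA-\dd g\,g^{-1},\,g\Phi),\qquad g\colon\T^3\to G .
\]
With the DeTurck--Zwanziger term, its Langevin dynamic is
\begin{equation}\label{e:SYMH}
LX=N(X)-(0,m^2\Phi)+\xi,\qquad L=\partial_t-\Delta .
\end{equation}
Here $\xi$ is an $E$-valued space-time white noise and the components of $N(X)$ are
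\begin{gather*}
[A_j,2\partial_jA_i-\partial_iA_j+[A_j,A_i]]-\mathbf B((\partial_i\Phi+A_i\Phi)\otimes\Phi),\\
2A_j\partial_j\Phi+A_jA_j\Phi-|\Phi|^2\Phi ,
\end{gather*}
where $\langle\mathbf B(u\otimes v),h\rangle_\g=\langle u,hv\rangle_V$. If $g$ solves
\begin{equation}\label{e:g}
g^{-1}\partial_tg=\partial_j(g^{-1}\partial_jg)+[A_j,g^{-1}\partial_jg],
\end{equation}
then formally $g\cdot X$ solves \eqref{e:SYMH} with the noise $g\xi$, which is again white.

Mollifying $\xi$ breaks this symmetry, and the problem is to show that a mass counterterm restores it in the limit. We use a regularisation that keeps the symmetry. Put $L_A=L-2A_j\partial_j-A_jA_j$. For large $M$, and ignoring mass terms for now, consider
\begin{equation}\label{e:idea}
LX=N(X)+M\psi_1,\qquad (L_A+M)\psi_1=M\psi_2,\qquad (L_A+M)\psi_2=\xi ,
\end{equation}
with $E$-valued fields $\psi_1,\psi_2$. The proof rests on three observations.
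\begin{enumerate}
\item The system \eqref{e:idea} is classically well posed and exactly gauge covariant.
\item The terms containing $M$ are linear with constant coefficients, so they can be absorbed into the heat kernel. What remains has the form $U\partial U+U^3+\xi$, just like \eqref{e:SYMH}. As $M\to\infty$ the kernel converges to that of \eqref{e:SYMH}, and hence so do the renormalised solutions.
\item The counterterms can be arranged so that only one of them, a mass for $A$, is not covariant. A small noise argument shows that it stays bounded.
\end{enumerate}

\subsection{Outline of the paper}

Section~\ref{s:state} treats the state space. Section~\ref{s:ren} identifies the counterterms of \eqref{e:idea}, and Section~\ref{s:sol} solves \eqref{e:SYMH} and \eqref{e:idea} by a single fixed point argument. Gauge covariance is proved in Section~\ref{s:cov}, and the Markov process is constructed in Section~\ref{s:markov}. Appendix~\ref{s:app} states the general results on regularity structures that we use.

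\subsection{Related works}

Gauge covariance of the non-Abelian dynamic was first proved on $\T^2$ in \cite{CCHS2}, and Bringmann and Cao \cite{BC} gave a paracontrolled treatment of that case. On $\T^3$, the only proof known to us is that of \cite{CCHS}. It compares two singular systems with the multiplicative noises $g(\chi^\eps*\xi)$ and $\chi^\eps*(g\xi)$. This requires $\eps$-dependent norms on models, a grafting calculus for the additional counterterms, further renormalised objects at time zero, a separate fixed point problem for restarting, and a reconstruction of the noise from the solution. None of these is needed here, because no singular equation with multiplicative noise is solved. We also replace the holonomy estimates of \cite{CCHS} for gauge transformations by the elementary Lemma~\ref{l:Gamma}. A stronger form of uniqueness, which we do not address, is due to Chevyrev and Shen \cite{CS}.

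Smoothing the Langevin noise with covariant derivatives was proposed, in perturbation theory, by Bern, Halpern, Sadun and Taubes \cite{BHST}, and smoothing it in time by Breit, Gupta and Zaks \cite{BGZ}. Our system is a local parabolic version of these regulators. In two dimensions, other covariant approximations have been used rigorously in \cite{Shen,CS2,BCHZ}.

We use no result of \cite{CCHS}, but we take from it the definitions and several ideas:
\begin{itemize}
\item the power counting and parity argument for the form of the counterterms;
\item the treatment of $t=0$ by prescribed reconstructions, which goes back to \cite{GH};
\item the small noise argument, which goes back to \cite{BGHZ};
\item the use of couplings and measurable selections for the Markov process.
\end{itemize}
Detecting a wrong mass by a short-time expansion follows \cite{CS2,CS}. A closely related state space was introduced by Cao and Chatterjee \cite{CC}.

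\subsection{Notation and conventions}

We realise $G$ as a group of orthogonal matrices. The linear actions of $g\in G$ and $h\in\g$ on $E$ are written $gX$ and $hX$. The space $L_G(\g)$ consists of the linear maps commuting with $\mathrm{Ad}$; they act componentwise on $\g^3$. We define $L_G(V)$ similarly.

We write $P$ for the heat kernel, $P_t=e^{t\Delta}$, $*$ for space-time convolution, $\one_+$ for the indicator of $\{t>0\}$, and $|z|$ for the parabolic norm of $z=(t,y)$. The H\"older--Besov spaces are $\cC^\nu$. The closures of the smooth maps in $\cC^\nu$ and in $\cC^\nu(\T^3,G)$ are $\cC^{0,\nu}$ and $\GG^{0,\nu}$. For $\nu<0$ we use the norm $\sup_{r\le1}r^{-\nu/2}|P_r\cdot|_\infty$. The letter $\kappa$ is a fixed small constant, while $\varkappa>0$ is small and may change from line to line.

A mollifier $\chi$ is smooth, compactly supported, of integral one, and invariant under signed permutations of the spatial coordinates. We put $\xi^\eps=\chi^\eps*\xi$, with parabolic scaling. A white noise is always adapted to a filtration $(\cF_t)$ satisfying the usual conditions, with future increments independent of it. If $O$ is a predictable field of orthogonal maps of $E$, the It\^o integral $O\xi$ is again a white noise, by L\'evy's characterisation.

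Paths $f$ are defined up to a lifetime $T(f)$, from which on they equal a cemetery state $\dagger$. Convergence $f_n\to f$ means uniform convergence on compact subintervals of $[0,T(f))$. For a metric space $F$, the space $F^{\rm sol}$ consists of the continuous paths that tend to infinity at their lifetime whenever it is finite.

\subsection{Main theorems}

The state space $(\cS,\Sigma)$, gauge equivalence $\sim$ on it, and the exponent $\rho\in(\frac12,1)$ are those of \cite{CCHS}. They are defined in Section~\ref{s:state}. Let $C^\eps_{\rm YM}\in L_G(\g)$ and $C^\eps_{\rm H}\in L_G(V)$ be the BPHZ constants of \eqref{e:SYMH}; see Proposition~\ref{p:ren}. For $c\in L_G(\g)$ consider
\begin{equation}\label{e:moll}
LX=N(X)+\big((C^\eps_{\rm YM}+c)A,\,(C^\eps_{\rm H}-m^2)\Phi\big)+\xi^\eps .
\end{equation}

\begin{theorem}[Local existence]\label{t:local}
For every initial condition $(x,g_0)\in\cS\times\GG^{0,\rho}$, the solution of \eqref{e:moll} and \eqref{e:g} converges in probability in $(\cS\times\GG^{0,\rho})^{\rm sol}$ as $\eps\to0$. The limit $\mathcal A_c(x,g_0)$ does not depend on $\chi$.
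\end{theorem}

For $g_0=1$ one has $g\equiv1$, and we recover the maximal solution $X$ alone.

\begin{theorem}[Gauge covariance]\label{t:main}
\leavevmode
\begin{enumerate}
\item[(i)] There is a unique $c=\check C\in L_G(\g)$ such that, for all $(x,g_0)\in\cS\times\GG^{0,\rho}$, the process $(X,g)=\mathcal A_c(x,g_0)$ satisfies
\[
(g\cdot X,\,g^{-1})\overset{\rm law}=\mathcal A_c(g_0\cdot x,\,g_0^{-1})\qquad\text{in }(\cS\times\GG^{0,\rho})^{\rm sol}.
\]
It does not depend on $\chi$.
\item[(ii)] Let $c=\check C$. From every $x\in\cS$ there starts a generative process, that is, one which follows the dynamic and jumps within its orbit until the orbit itself blows up (Definition~\ref{d:gen}). The law of its projection to $(\cS/{\sim})\cup\{\dagger\}$ depends only on the orbit of $x$. These laws define a time-homogeneous Markov process with continuous paths.
\end{enumerate}
\end{theorem}

\begin{remark}
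Theorem~\ref{t:local} contains \cite[Thm~1.7]{CCHS}. Theorem~\ref{t:main} is \cite[Thm~1.9]{CCHS}, in the precise form given to it in Theorem~6.1(iii)--(iv) and Section~7 there. Two further facts from \cite[Thm~1.2]{CCHS}, the Hausdorff property of $\cS/{\sim}$ and the long-time extension of the deterministic flow, are neither part of these statements nor used here.
\end{remark}

\section{State space and gauge transformations}\label{s:state}

\subsection{Definition and compactness}

Fix $\alpha\in(\frac14,\frac12)$, $\theta\in(0,1]$, $\delta\in(\frac34,1)$, $\beta\in(-\frac12,0)$ and $\eta$ such that
\begin{equation}\label{e:par}
-\tfrac1{10}<\lambda:=\max\{1-2\delta-\eta,\,2\theta(\alpha-1)\}\le\hat\beta:=\beta+2(1-\delta)<\eta+\tfrac12<0 .
\end{equation}
In particular $\eta>-\frac35$. Fix any $\rho\in[1+\lambda,1)$. This covers the choice made in \cite[Sec.~5]{CCHS}.

For distributions $x=(A,\Phi)$ and $x'=(A',\Phi')$, put $\cN_r(x)=P_rx\otimes\nabla P_rx$ and
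\[
\Sigma_r(x,x')=r^{-\frac\eta2}|P_r(x-x')|_\infty+r^\delta|\cN_r(x)-\cN_r(x')|_{\cC^\beta}
+\sup_{|\mathfrak l|<r^\theta}|\mathfrak l|^{-\alpha}\Big|\int_{\mathfrak l}P_r(A-A')\Big| ,
\]
where $\mathfrak l$ runs over line segments of length at most $\frac14$. Let $\Sigma=\sup_{r<1}\Sigma_r$; a missing second argument is $0$. The space $\cS$ is the closure of the smooth functions under $\Sigma$. It is Polish, since $\Sigma$ controls the $\cC^\eta$ distance and each $\Sigma_r$ is continuous on $\cC^\eta$.

Let $\flow_t$ be the flow of $LX=N(X)$ with the term $|\Phi|^2\Phi$ omitted. We will see that it is defined on $\cS$ for short times. We write $x\sim\tilde x$ if, for all small $t>0$, the smooth fields $\flow_tx$ and $\flow_t\tilde x$ differ by a smooth gauge transformation. Since the flow preserves equivalence of smooth fields, this is the relation of \cite{CCHS}.

\begin{lemma}\label{l:compact}
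A set $\mathcal K$ of distributions is a relatively compact subset of $\cS$ if and only if
\begin{equation}\label{e:crit}
\lim_{r\to0}\sup_{x\in\mathcal K}\Sigma_r(x)=0 .
\end{equation}
In that case $\bigcup_{t\ge0}P_t\mathcal K$ is also relatively compact.
\end{lemma}

\begin{proof}
Finite sets of smooth functions satisfy \eqref{e:crit}, hence so do compact subsets of $\cS$. Conversely, assume \eqref{e:crit}. As $|P_rx|_\infty$ decreases in $r$, the set $\mathcal K$ is bounded in $\cC^\eta$. Any sequence in it thus has a subsequence with a distributional limit $x$. Along it, $\Sigma_r(x_n,x)\to0$ uniformly in $r\ge r_0$ for every $r_0>0$, and \eqref{e:crit} gives $\Sigma(x_n,x)\to0$.

We have $\Sigma_r(P_tx)\le\Sigma_{r+t}(x)$, and $P_t\mathcal K$ is bounded in $\cC^2$ uniformly in $t\ge t_0>0$. So $\bigcup_tP_t\mathcal K$ satisfies \eqref{e:crit} too. In particular $\Sigma(P_tx,x)\to0$ whenever $\Sigma_r(x)\to0$, so all the distributions above belong to $\cS$.
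\end{proof}

On a compact subset of $\cS$, convergence in $\Sigma$ is the same as convergence of distributions. Continuity statements in $\cS$ therefore reduce to checking \eqref{e:crit}.

\subsection{Gauge transformations}

\begin{lemma}\label{l:action}
The map $(g,x,v)\mapsto gx+v$ is continuous from $\GG^{0,\rho}\times\cS\times\cC^{0,\lambda}$ to $\cS$. In particular $\GG^{0,\rho}$ acts continuously on $\cS$ by $(g,x)\mapsto g\cdot x$.
\end{lemma}

\begin{proof}
As $\rho+\eta>0$, the map is continuous into distributions. The Young product $(g-g(y))x$, tested at scale $\sqrt r$ around $y$, is $O(r^{(\rho+\eta)/2})$. Hence, uniformly on compact sets,
\[
\nabla^kP_r(gx+v)=g\nabla^kP_rx+o(r^{(\lambda-k)/2})\quad\text{in }L^\infty,\qquad k=0,1 .
\]
The main terms contribute $O(\Sigma_r(x))$ to $\Sigma_r(gx+v)$. Here we use $\rho+\beta>0$ for the product with $\cN_r(x)$, and $\rho+\alpha>1$ for Young integration along $\mathfrak l$. The errors contribute
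\[
o\big(r^{(\lambda-\eta)/2}+r^{\delta+(\eta+\lambda-1)/2}+r^{\theta(1-\alpha)+\lambda/2}\big)=o(1)
\]
by \eqref{e:par}. So \eqref{e:crit} holds. For the last claim, note that $\dd g\,g^{-1}\in\cC^{0,\rho-1}\subset\cC^{0,\lambda}$.
\end{proof}

The next computation is classical.

\begin{lemma}\label{l:algebra}
Let $X,\psi,g$ be smooth on space-time and let $\tilde X=g\cdot X$. Then \eqref{e:g} is equivalent to
\begin{equation}\label{e:dg}
\partial_jg=gA_j-\tilde A_jg,\qquad\partial_tg=g\dv A-(\dv\tilde A)g .
\end{equation}
If it holds, then $g^{-1}$ solves \eqref{e:g} with $\tilde A$ in place of $A$, and
\[
L\tilde X-N(\tilde X)=g\,(LX-N(X)),\qquad L_{\tilde A}(g\psi)=gL_A\psi .
\]
\end{lemma}

\begin{proof}
The first identity in \eqref{e:dg} is the definition $\tilde A=\mathrm{Ad}_g(A-g^{-1}\dd g)$. Taking the divergence gives
\[
\dv\tilde A=\mathrm{Ad}_g\big(\dv A-\partial_j(g^{-1}\partial_jg)-[A_j,g^{-1}\partial_jg]\big),
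\]
which proves the equivalence. Now \eqref{e:dg} says that $(A_0,A)$, with $A_0=\dv A$, transforms as a connection on space-time. This statement is symmetric under $(A,g)\leftrightarrow(\tilde A,g^{-1})$. Write $D_\mu=\partial_\mu+A_\mu$, with curvature $F_{\mu\nu}$. Then $L_A=D_0-D_jD_j$, and the components of $LX-N(X)$ are
\[
F_{0i}-D_jF_{ji}+\mathbf B(D_i\Phi\otimes\Phi),\qquad L_A\Phi+|\Phi|^2\Phi .
\]
All these expressions are covariant.
\end{proof}

\section{The regularised system}\label{s:ren}

\subsection{Setting up the equation}

For $U=(X,\psi_1,\psi_2)\in E^3$ and $c,e\in L_G(\g)$, put
\begin{align*}
F(U)&=\big(N(X),\,(L-L_A)\psi_1,\,(L-L_A)\psi_2\big), &\sQ U&=(\psi_1,\,\psi_2-\psi_1,\,-\psi_2),\\
H(U,g)&=\big((cA-e\,g^{-1}\dd g,\,-m^2\Phi),\,0,\,0\big), &\sS U&=(X+\psi_1+\psi_2,\,0,\,0).
\end{align*}
The parameter $e$ will record the failure of covariance. Note that $\sS\sQ=\sQ\sS=0$, and that $-1$ is the only eigenvalue of $\sQ$ on $\ker\sS$.

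Let $\cM$ be the space of linear maps of $E^3$ that commute with $G$ and with signed permutations of the index in $\g^3$. These are the $3\times3$ block matrices with blocks $b^{\oplus3}\oplus b'$, where $b\in L_G(\g)$ and $b'\in L_G(V)$. For $\sigma\in[0,1]$, and for $q$ in a fixed small ball of $\{q\in\cM:\sS q=0\}$, consider
\begin{equation}\label{e:U}
LU=M(\sQ+q)U+F(U)+H(U,g)+\sC U+\sigma\boldsymbol\xi^\eps,\qquad U(0)=\mathbf x ,
\end{equation}
coupled with \eqref{e:g}. Here $\boldsymbol\xi=(0,0,\xi)$, $\mathbf x=(x,0,0)$, and $\sC U$ is the BPHZ counterterm. The matrix $q$ will be used to move counterterms from one component to another.

With $a(t)=e^{tM(\sQ+q)}$, the system reads
\begin{equation}\label{e:mild}
\begin{split}
U&=a(t)P_t\mathbf x+(aP)*\one_+\big(F(U)+H(U,g)+\sC U+\sigma\boldsymbol\xi^\eps\big),\\
g&=P_tg_0+P*\one_+\big(g[A_j,g^*\partial_jg]-\partial_jg\,g^*\partial_jg\big).
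\end{split}
\end{equation}
We replace $g^{-1}$ by $g^*$ and extend $e$ linearly to all matrices, so that the nonlinearities are polynomials on a vector space. For smooth data this changes nothing, since \eqref{e:g} has a $G$-valued solution and solutions are unique. The general case follows by approximation.

We also allow $M=\infty$, by which we mean $q=0$ and $a\equiv\sS$. Then $\psi_1=\psi_2=0$, and for $\sigma=1$ and $e=0$ the equation for $X$ is \eqref{e:moll}.

Since $\sQ+q$ maps into $\ker\sS$, the integrand in
\[
f_q(s):=e^{s(\sQ+q)}-1=\int_0^se^{u(\sQ+q)}(\sQ+q)\,\dd u
\]
decays exponentially, together with all its derivatives. Hence
\begin{equation}\label{e:f}
|s^j\partial_s^jD_q^kf_q(s)|\lesssim s\wedge1,\qquad f_0(\infty)=\sS-1 .
\end{equation}
In the terminology of Appendix~\ref{s:app}, this has the following consequences.
\begin{itemize}
\item The multipliers $a$ are bounded in degree $2$. As $M\to\infty$ and $q\to0$, we have $a\to\sS$ in degree $2-\kappa$, and $a\sS\to\sS$ uniformly.
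\item In degree $\mathfrak d\in[2,4]$, the multipliers $D_q^kf_q(M\cdot)$ have size $O(M^{\mathfrak d/2-1})$.
\end{itemize}

We build the regularity structure of \eqref{e:mild} with one kernel type for each entry of $aP$ and one for the equation of $g$. Kernels have degree $2-\kappa$ and noises have degree $-\frac52-\kappa$. The system is subcritical. Apart from the noises $\Xi$, the trees of lowest degree are those of the form $\cI\Xi\,\partial\cI\Xi$, of degree $-2-4\kappa$. So Appendix~\ref{s:app} applies.

\subsection{Mass renormalisation}

\begin{proposition}\label{p:ren}
The equation for $g$ has no counterterm. The counterterm for $U$ is $\sC U$, where $\sC=\sigma^2\sC_1+\sigma^4\sC_2$ and $\sC_i\in\cM$ depends only on $M,q,\eps,\chi$. For $M<\infty$ the matrices $\sC_i$ converge as $\eps\to0$, and
\begin{equation}\label{e:Cbound}
|D_q^k\sC_i|\lesssim M^{3/5},\qquad k=0,1,2,
\end{equation}
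uniformly in $M\ge1$, $q$ and $\eps$.
\end{proposition}

For $M=\infty$, only the trees of \eqref{e:SYMH} contribute to $\sC(X,0,0)$. Its first component is therefore $(C^\eps_{\rm YM}A,C^\eps_{\rm H}\Phi)$ when $\sigma=1$.

\begin{proof}
\emph{Form of the counterterm.} Let $\tau$ be a tree with $n$ noises, and let $|\tau|$ be its degree at $\kappa=0$. By the symmetries $\xi\mapsto-\xi$ and $y\mapsto-y$, the BPHZ character $\ell$ vanishes on $\tau$ unless $n$ is even and $\tau$ carries an even total number of spatial derivatives and powers of $y$. Thus $\ell(\tau)\ne0$ requires
\begin{equation}\label{e:parity}
n\in\{2,4,\dots\},\qquad|\tau|\equiv n/2\pmod2,\qquad|\tau|\le0 .
\end{equation}
In the equation for $g$, the trees with $|\tau|\le0$ are $\one$, $\cI\Xi$, $\cI[\cI\Xi\,\partial\cI\Xi]$ and $\cI\Xi\,\partial\cI[\cI\Xi]$. None of them satisfies \eqref{e:parity}.

In the equation for $U$, a subtree whose root comes from $g^*\dd g$ has non-negative degree, which exceeds that of $\Xi$ by more than $\frac52$. So no tree of negative degree contains one. For any other tree, consider a monomial of $\Upsilon[\tau]$ with $p$ factors $U$ and $l$ derivatives, in which $j$ vertices come from the linear part of $H$. Every term of $F$ has $p+l=3$, so induction on the tree gives
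\[
|\tau|=n/2+p+l-3+2j .
\]
By \eqref{e:parity}, $p+l$ is odd. This forces $j=0$, $(p,l)=(1,0)$ and
\[
(n,|\tau|)=(2,-1)\quad\text{or}\quad(4,0).
\]
So the counterterm is linear, with the stated dependence on $\sigma$. As $l=0$, these trees carry no polynomial decoration. Their leaves are noises, and their root has at least two branches.

Now sum over all labellings of a given tree shape. By (R1) and (R2), the result is a contraction of the coefficient tensors of $F$ with integrals of the kernels and of the noise covariance. All these data are invariant under $G$, and under signed permutations acting on space and on $\g^3$ simultaneously. Hence $\sC_i\in\cM$.

\emph{Size of the counterterm.} The number $\ell(\tau)$ is multilinear in the kernels on the edges of $\tau$. Expand $a=1+f_q(M\cdot)$ on every edge. The term with the identity on all edges vanishes. Indeed, $F$ is affine in $(\psi_1,\psi_2)$, so one branch at the root must carry the component $X$. But the first component of $F+\sigma\boldsymbol\xi$ involves neither $\psi_i$ nor the noise, so with diagonal kernels this branch cannot end in a noise.

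In each remaining term, mark one edge carrying $f_q(M\cdot)$. Give it a new type, of degree $2+\frac65$ if $n=2$ and $2+\frac15$ if $n=4$. Then $\tau$ has positive degree, and the marked kernel has size $O(M^{3/5})$.

The BPHZ character on proper subtrees of $\tau$ is unchanged by this. Indeed, these have fewer than $n$ noises. By \eqref{e:parity} only those with two noises and odd $|\cdot|$ matter, so $n=4$, and adding $\frac15$ does not change the sign of their degree. The old and new renormalised evaluations of $\tau$ therefore differ only by the extraction of $\tau$ itself:
\[
\hat\bPi\tau=\hat\bPi{}^{\rm new}\tau+\ell(\tau),\qquad\text{so that}\qquad\ell(\tau)=-\E(\hat\bPi{}^{\rm new}\tau)(0).
\]
By stationarity, evaluation at $0$ may be replaced by testing against a fixed smooth function of integral one. By (R1) and Lemma~\ref{l:kernels}, the result converges as $\eps\to0$ and is bounded by a constant times the product of the sizes of the kernels. This is $O(M^{3/5})$. Derivatives in $q$ only replace $f_q$ by $D_q^kf_q$, which obeys the same bounds.
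\end{proof}

\begin{corollary}\label{c:diag}
For large finite $M$ there is $q=q(M,\sigma,\eps)=O(M^{-2/5})$ such that
\[
Mq+\sC=\mathrm{diag}(b^{\oplus3}\oplus b',\,D_1,\,D_2)\in\cM .
\]
All these quantities converge as $\eps\to0$. Uniformly in $\sigma\in[0,1]$, the limit $b(M,\sigma)$ lies within $O(M^{-1/5})$ of a polynomial in $\sigma$ of degree at most $8$ without constant term.
\end{corollary}

\begin{proof}
Let $\sC^\flat$ be the block diagonal matrix with the same block column sums as $\sC$, so that $\sS(\sC^\flat-\sC)=0$. By \eqref{e:Cbound}, the map $q\mapsto M^{-1}(\sC^\flat-\sC)(q)$ has size and Lipschitz constant $O(M^{-2/5})$. Its fixed point is the required $q$, and it converges as $\eps\to0$ because the map does.

If $q_1$ is the image of $0$, then $q-q_1=O(M^{-4/5})$. Taylor's formula gives
\[
\sC(q)=\sC(0)+D\sC(0)q_1+O(M^{-1/5}),
\]
and the first two terms form a polynomial in $\sigma$ of the stated kind. The approximation persists as $\eps\to0$, since such polynomials form a finite-dimensional space.
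\end{proof}

\section{Solution theory}\label{s:sol}

Fix $\nu\in\{\frac14,\rho,\frac54\}$. By the \emph{parameters} we mean $(M,q,\sigma,c,e,x,g_0)$, where $M\in[1,\infty]$, $x\in\cS$ and $g_0\in\GG^{0,\nu}$. The following result contains Theorem~\ref{t:local}.

\begin{theorem}\label{t:sol}
If $\eps\to0$ and the parameters converge, the solutions of \eqref{e:mild} converge in probability as paths in $\cC^\eta\times\cC^\nu$. Away from $t=0$, the component $g$ also converges in $\cC^{5/4}$. The limit $(U,g)$ and its lifetime $T$ depend only on the limiting parameters, continuously in probability, and not on $\chi$ or $\nu$. For $M=\infty$ the following hold in addition.
\begin{enumerate}
\item[(a)] In these statements $\cC^\eta$ may be replaced by $\cS$.
\item[(b)] After a stopping time $\varsigma<T$, the process $(X,g)$ is the solution started at time $\varsigma$ from $(X_\varsigma,g_\varsigma)$.
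\item[(c)] If $\Sigma(x)+|g_0|_{\cC^\nu}\le R$, then $\P(T\le t)\le p_R(t)$, where $p_R(0+)=0$.
\item[(d)] If $T<\infty$, then $\Sigma(X_t)+|g_t|_{\cC^\nu}\to\infty$ as $t\uparrow T$.
\end{enumerate}
\end{theorem}

We call this limit \emph{the solution}. Taking $\chi$ supported in positive times shows that it is causal: two white noises that agree up to a stopping time give solutions that agree up to that time. Taking $\chi$ supported in negative times shows that it does not depend on the noise before the initial time.

\subsection{Stochastic heat equation}

Let $F_2$ be the quadratic part of $F$, and put
\[
Z=\sigma(aP)*(\one_+\boldsymbol\xi^\eps),\qquad\Psi=a(t)P_t\mathbf x+Z,\qquad\omega=\one_+F_2(\Psi),\qquad Y=(aP)*\omega .
\]

\begin{proposition}\label{p:she}
If $\eps\to0$ and the parameters converge, then $\Psi$ converges in $\cC^{0,\eta}$, and $Y$ and $P*\omega$ converge in $\cC^{0,\hat\beta}$. The convergence is in probability and locally uniform in time, and the limits depend only on the limiting parameters. All moments of the corresponding norms are bounded when $\Sigma(x)$ is bounded. For $M=\infty$, the process $\Psi$ is continuous and converges in $\cS$.
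\end{proposition}

\begin{proof}
By spatial reflection, $\E(P_rZ\otimes\nabla P_rZ)=0$ for $r\ge0$. So $\E\omega(u)$ is a bounded linear image of $\cN_u(x)$. For $t\le1$, its contribution to $|Y_t|_{\cC^{\hat\beta}}$ is at most a constant times
\[
\int_0^t(t-u)^{\delta-1}u^{-\delta}\Sigma_u(x)\,\dd u\lesssim\sup_{u\le t}\Sigma_u(x).
\]
By Lemma~\ref{l:compact}, this vanishes as $t\to0$, uniformly along convergent sequences. Away from $t=0$, dominated convergence applies. It remains to treat $Z$ and $Y^\circ=Y-\E Y$; the argument for $P*\omega$ is the same.

We use Kolmogorov's criterion in the following form. Consider a field in the first two Wiener chaoses, indexed by scales $r,s\in(0,1]$ and finitely many other bounded variables. Suppose that its $L^2$ norm is $O((rs)^\varkappa)$, and that it is H\"older continuous in $L^2$ on $\{r,s\ge r_0\}$ with constant polynomial in $1/r_0$. By interpolation, its extension by zero to $rs=0$ is H\"older continuous in $L^2$, and hence in every $L^p$. So it has a H\"older norm with bounded moments. Under uniform bounds of this type, pointwise convergence in $L^2$ implies uniform convergence in probability. The same holds with one scale.

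We apply this to
\begin{gather*}
r^{-\eta/2}P_rZ_t(y),\qquad r^{-\hat\beta/2}P_rY^\circ_t(y),\\
r^\delta s^{-\beta/2}P_s\big(\cN_r(\Psi_t)-\cN_r(P_tx)\big)(y),\qquad|\mathfrak l|^{-\alpha}\int_{\mathfrak l}P_rZ_t\quad(|\mathfrak l|<r^\theta),
\end{gather*}
the last two for $M=\infty$ only. Convolving the usual heat kernel bounds gives, for $k,l\in\{0,1\}$ and $r\ge0$,
\begin{equation}\label{e:cov}
|\E\,\nabla^kP_rZ(z)\otimes\nabla^lP_rZ(z')|\lesssim(|z-z'|+\sqrt r)^{-1-k-l},
\end{equation}
uniformly in $\eps$ and the parameters. So the first field has variance $O(r^{-\eta-1/2})$, and the fourth has variance $O(r^{\theta(1-2\alpha)}\log\frac2r)$.

For the second field we use Wick's formula, \eqref{e:cov} and $|\nabla^kP_ux|_\infty\lesssim u^{(\eta-k)/2}$. They bound the covariance of $\omega(u,y)$ and $\omega(u',y')$ by three terms $(uu')^{-p_1}|u-u'|^{-p_2}|y-y'|^{-2p_3}$, with
\[
(p_1,p_2,p_3)=(0,\tfrac34,\tfrac54),\quad(-\tfrac\eta2,\tfrac34,\tfrac34),\quad(\tfrac{1-\eta}2,0,\tfrac12).
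\]
Integrating the last factor against two heat kernels gives
\[
(2r+2t-u-u')^{-p_3}\lesssim r^{\hat\beta+\varkappa}(2t-u-u')^{-p_3-\hat\beta-\varkappa}.
\]
The remaining time integral is bounded, because $p_1,p_2<1$ and $2p_1+p_2+p_3\le\frac32-\eta<2-\hat\beta$. So the variance is $O(r^\varkappa)$.

For the third field, the same three terms bound the spatial covariance of $\cN_r(\Psi_t)$ by
\[
r^{\eta-1}(|y-y'|+\sqrt r)^{-1}\le r^{\eta-3/2+p}|y-y'|^{-2p},\qquad0\le p\le\tfrac12 .
\]
With $p=-\beta-\varkappa$, the variance is $O(r^{\eta+1/2-\hat\beta-\varkappa}s^\varkappa)$, as required.

The H\"older bounds with polynomial constants hold for the following reason. The function $\one_{0<u<t}\,a(t-u)P(r+t-u,y-\cdot)$ and its gradient depend on $(r,t,y)$ in this way in every $L^p$ with $p<\infty$, and the covariance of $\omega$ lies in some $L^{p'}$ with $p'>1$. The covariances in \eqref{e:cov}, including the mixed ones between two approximations, converge off the diagonal. Dominated convergence then gives pointwise convergence in $L^2$.

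Finally, for $M=\infty$ we have shown that $\Sigma_r(\Psi_t)\le\Sigma_r(P_tx)+O(r^\varkappa)$, with a tight random constant. By Lemma~\ref{l:compact}, with high probability all the $\Psi_t$ lie in one compact subset of $\cS$. There, convergence in $\cC^\eta$ implies convergence in $\cS$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:sol}}

The next lemma will be used again in Section~\ref{s:markov}.

\begin{lemma}\label{l:escape}
Let $T$ be an increasing limit of stopping times $T_n$, with $T_n<T$ on $\{T<\infty\}$. Let $X$ be adapted and right-continuous on $[0,T)$, and let $B$ be a closed set. Suppose that every stopping time $\varsigma$ satisfies
\[
\P(\varsigma<T\le\varsigma+t,\ X_\varsigma\in B)\le p(t),\qquad\text{where }p(0+)=0 .
\]
Then, almost surely on $\{T<\infty\}$, the process $X$ avoids $B$ in a left neighbourhood of $T$.
\end{lemma}

\begin{proof}
Let $\varsigma_n$ be the first visit to $B$ after $T_n$. On the exceptional event, $\varsigma_n<T\le\varsigma_n+t$ for all large $n$. By Fatou's lemma this event has probability at most $p(t)$, for every $t>0$.
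\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sol}]
\emph{Step 1: the fixed point.} Our \emph{input} consists of the parameters, the BPHZ model, and the space-time distributions $\one_+\xi^\eps\in\cC^{-5/2-\kappa}$ and $\omega=L(P*\omega)\in\cC^{-11/5}$. It converges in probability and has bounded moments. This follows from Lemma~\ref{l:kernels}, Proposition~\ref{p:she} and, for $\one_+\xi^\eps$, Kolmogorov's criterion.

By (R3), with these two distributions as prescribed reconstructions, $\Psi$ and $Y$ lift to
\[
\bPsi\in\cD^{8/5,\,-3/5}_{-1/2-2\kappa},\qquad\mathbf Y\in\cD^{8/5,\,-1/5-\kappa}_{-5\kappa}.
\]
Here $\omega$ does reconstruct $F_2(\bPsi)$ on $\{t>0\}$, because $\ell(\cI\Xi\,\partial\cI\Xi)=0$ by \eqref{e:parity}. Write $\mathbf U=\bPsi+\mathbf Y+\mathbf W$. We solve for $(\mathbf W,\mathbf g)\in\cD_0^{8/5,0}\times\cD_0^{8/5,\nu}$ the equation
\begin{equation}\label{e:W}
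\mathbf W=\mathcal P_a\one_+\big(F(\mathbf U)-F_2(\bPsi)+H(\mathbf U,\mathbf g)\big),
\end{equation}
together with the lift of the second line of \eqref{e:mild}.

By (R3), both integrands have order at least $\frac1{10}-2\kappa$ and regularity at least $-\frac32-7\kappa$. Their weights are $-\frac95-\kappa$ and $\min\{2\nu-2,\nu-\frac85,-\frac35\}$. After integration, the weights exceed the required values $0$ and $\nu$ by more than $\frac18$.

Let $R\ge2$ bound the input. On $[0,t]$, and on the unit ball around the free evolution, the integral terms then have norm and Lipschitz constant
\begin{equation}\label{e:lip}
O(R^pt^\varkappa)
\end{equation}
for some fixed $p$. This gives a unique local solution, and proves (c). For $\eps>0$ its reconstruction solves \eqref{e:mild}, by (R2).

\emph{Step 2: continuity.} Let the inputs converge. The solutions exist on a common interval and are bounded there. By Arzel\`a--Ascoli, their coefficients converge along a subsequence, locally uniformly in $t>0$. The reconstructions of the integrands are bounded, and any limit point satisfies the estimates that characterise the limiting reconstruction. Each coefficient of an abstract integral is a uniformly convergent series over the dyadic pieces of the kernel, and each term converges. The same remarks apply to $\bPsi$ and $\mathbf Y$.

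Hence any limit point is the fixed point for the limiting input. The surplus in the weights makes the reconstructions $(W,g)$ converge in $L^\infty\times\cC^\nu$ uniformly down to $t=0$. For $t>0$, the function $g$ is bounded in $\cC^{3/2-3\kappa}$, so it converges in $\cC^{5/4}$.

We continue $(W,g)$ in the usual way \cite[Sec.~7.3]{H}, keeping $\bPsi$ and $\mathbf Y$ fixed. Restarting at time $s$ adds $a(t-s)P_{t-s}W_s$ to \eqref{e:W}, and the norm of this term is controlled by $|W_s|_\infty$. It converges uniformly even when $M\to\infty$, because then the limit of $W_s$ lies in the range of $\sS$. We obtain a solution, and convergence, up to the time $T$ at which $|W|_\infty+|g|_{\cC^\nu}$ blows up. This time does not depend on $\nu$, since $g$ regularises instantly. As $X=\Psi+(Y+W)$ for $M=\infty$, claim (a) follows from Proposition~\ref{p:she} and Lemma~\ref{l:action}.

\emph{Step 3: restarting.} Let $M=\infty$, and take $\chi$ supported in negative times. Compare $(X^\eps,g^\eps)(\varsigma+\cdot)$ with the mollified solution started at time $\varsigma$ from $(X_\varsigma,g_\varsigma)$. Both are produced by Steps 1 and 2 from the same shifted model. Denote their other data by $\Psi'$ and $Y'=P*\omega'$.

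For the second process, $\Psi'$ and $Y'$ converge by Proposition~\ref{p:she}, applied conditionally on $\cF_\varsigma$. For the first, $\Psi'_u=\Psi_{\varsigma+u}+P_uv$, where $v=(Y+W)_\varsigma$ converges in $\cC^{\hat\beta}$. Since $P_uv$ is smooth at scale $\sqrt u$,
\[
\big|P_r\big(F_2(\Psi'_u)-F_2(\Psi_{\varsigma+u})\big)\big|_\infty\lesssim u^{\hat\beta/2}(r\wedge u)^{(\eta-1)/2},
\]
and the same bilinear estimate controls differences. With $r=t-u$, its integral over $u\in[0,t]$ is a positive power of $t$. So $Y'_t-Y_{\varsigma+t}+P_tY_\varsigma$ converges uniformly, and hence $Y'$ converges.

The two limits have the same initial condition, model and $\Psi'$. Their distributions $\omega'$ therefore agree on $\{t>0\}$, where both reconstruct $F_2(\bPsi')$. The two processes $Y'$ are continuous, vanish at $0$ and solve the same heat equation, so they coincide. The limiting inputs are thus equal, which proves (b).

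Finally, (d) follows from (b), (c) and Lemma~\ref{l:escape}, with $B$ a ball.
\end{proof}

\section{Gauge covariance}\label{s:cov}

Let $\Gamma$ be the closure, in $\cS\times\cS\times\GG^{0,1/4}$, of the set of smooth triples $(x,g\cdot x,g)$. By Lemma~\ref{l:action}, it contains all such triples with $x\in\cS$ and $g\in\GG^{0,\rho}$. The main result of this section is the following pathwise identity, in which $b(M,\sigma)$ is the mass from Corollary~\ref{c:diag}.

\begin{proposition}\label{p:path}
Suppose that $M_n\to\infty$, $\sigma_n\to\sigma$ and $b(M_n,\sigma_n)\to b$. Let $(x,\tilde x,g_0)\in\Gamma$, and let $(X,g)$ be the solution from $(x,g_0)$ with $M=\infty$ and coefficients $(\sigma,c,e)$. Put $\tilde\xi=g\xi$ on $[0,T)$ and $\tilde\xi=\xi$ elsewhere. Let $(\tilde X,k)$ be the solution from $(\tilde x,g_0^{-1})$, driven by $\tilde\xi$, with $M=\infty$ and coefficients
\[
(\sigma,\ c,\ b+c-e).
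\]
Then the two lifetimes agree, and $(\tilde X,k)=(g\cdot X,g^{-1})$ on $(0,T)$.
\end{proposition}

\subsection{The gauge transformed system}

For finite $M$ we now take $q=\lim_{\eps\to0}q(M,\sigma,\eps)$, as in Corollary~\ref{c:diag}.

\begin{lemma}\label{l:finite}
Let $M$ be large and finite, and let $(U,g)$ be the solution from smooth $(x,g_0)$. For a stopping time $\varsigma\le T$, put $\zeta=g\xi$ on $[0,\varsigma)$ and $\zeta=\xi$ elsewhere. Let $(\tilde U,k)$ be the solution from $(g_0\cdot x,g_0^{-1})$, driven by $\zeta$, with $e$ replaced by $b(M,\sigma)+c-e$. Let $\tilde T$ be its lifetime. Then $(\tilde X,k)=(g\cdot X,g^{-1})$ on $[0,\varsigma\wedge\tilde T)$.
\end{lemma}

\begin{proof}
Consider \eqref{e:g} together with
\begin{equation}\label{e:classical}
\begin{split}
LX&=N(X)+M\psi_1+\big((b+c)A-e\,g^{-1}\dd g,\ (b'-m^2)\Phi\big),\\
L_A\psi_1&=(D_1-M)\psi_1+M\psi_2,\qquad L_A\psi_2=(D_2-M)\psi_2+\sigma\xi .
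\end{split}
\end{equation}
Look for continuous paths
\[
(X,\psi_1,\psi_2,g)\in\cC^{7/4}\times\cC^{5/4}\times\cC^{-3/5}\times\cC^{11/4}.
\]
All products are then classical, the worst being $A\,\partial\psi_2$, for which $\frac74-\frac85>0$. Apart from the noise, each right-hand side loses fewer than two derivatives. So the contraction principle gives a unique maximal solution. It is causal, and continuous in the coefficients and in the $\cC^{-3/5}$-valued path $Z[\xi]=P*(\one_+\xi)$.

By Corollary~\ref{c:diag}, this classical solution and that of Theorem~\ref{t:sol} are limits of the same smooth solutions. They therefore agree while both exist. The classical one cannot blow up first, as we now check. Before $T$, the fields $\psi_i$ are locally bounded in $\cC^\eta$, and $g$ in $\cC^{5/4}$. Also $X$ is locally bounded in $\cC^{\hat\beta}$, because the first component of $\Psi$ now solves a heat equation with forcing in $\cC^\eta$. The first equation in \eqref{e:classical}, with forcing in $\cC^\eta$, is classically well posed in $\cC^{\hat\beta}$, so $X$ is locally bounded in $\cC^{5/4}$. Schauder estimates then bound $\psi_1$ in $\cC^{5/4}$, $X$ in $\cC^{7/4}$ and $g$ in $\cC^{11/4}$, in that order.

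It thus suffices to prove the identity for classical solutions. Suppose first that the noise is smooth, and put $k=g^{-1}$ and $\tilde X=g\cdot X$. Then
\[
\mathrm{Ad}_g\big((b+c)A-e\,g^{-1}\dd g\big)=(b+c)\tilde A-(b+c-e)\,k^{-1}\dd k .
\]
The other coefficients commute with $G$. By Lemma~\ref{l:algebra}, $(\tilde X,g\psi_1,g\psi_2,k)$ solves the system with noise $g\xi$ and with $b+c-e$ in place of $e$. Moreover, regarding $g$ as a map of $E$, the Leibniz rule gives
\[
Z[g\xi]=gZ[\xi]+P*\one_+\big(2\partial_jg\,\partial_jZ[\xi]-(Lg)Z[\xi]\big).
\]
The right-hand side is continuous in the spaces above, since $\partial_jg$ and $Lg$ lie in $\cC^{7/4}$. So we may pass to white noise. Then $g$ is adapted and differentiable in time, and It\^o's product rule identifies the right-hand side with the stochastic convolution of the It\^o integral $g\xi$.
\end{proof}

\begin{lemma}\label{l:lusin}
Let $\zeta_n\to\zeta$ in probability, all with the same law on a Polish space. Let $S_n,S$ be Borel maps into a separable metric space, with $S_n(\zeta)\to S(\zeta)$ in probability. Then $S_n(\zeta_n)\to S(\zeta)$ in probability.
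\end{lemma}

\begin{proof}
The pair $(S_n(\zeta_n),S(\zeta_n))$ has the law of $(S_n(\zeta),S(\zeta))$. Also $S(\zeta_n)\to S(\zeta)$ in probability, since by Lusin's theorem $S$ is continuous on a compact set of measure arbitrarily close to one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:path}]
Approximate $(x,\tilde x,g_0)$ by smooth triples. Let $(U_n,g_n)$ be the corresponding solutions with parameters $(M_n,\sigma_n)$, and let $T_n$ be their lifetimes. By Theorem~\ref{t:sol}, $(X_n,g_n)\to(X,g)$.

Let $\varsigma<T$ be a bounded stopping time. Let $\zeta_n$ be $\xi$ rotated by $g_n$ on $[0,\varsigma\wedge T_n)$, and let $\zeta$ be $\xi$ rotated by $g$ on $[0,\varsigma)$. These are white noises, and $\zeta_n\to\zeta$ in probability by the It\^o isometry. Apply Theorem~\ref{t:sol} and Lemma~\ref{l:lusin} at each fixed time. They show that the transformed solutions of Lemma~\ref{l:finite}, driven by $\zeta_n$, converge to the solution with $M=\infty$ driven by $\zeta$. By causality, the latter equals $(\tilde X,k)$ up to time $\varsigma$.

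For $t>0$ we have $g_n\to g$ in $\cC^{5/4}$, so $g_n\cdot X_n\to g\cdot X$. Lemma~\ref{l:finite} therefore gives the identity on $(0,\varsigma\wedge\tilde T)$, and we let $\varsigma\uparrow T$. By Lemma~\ref{l:action} and Theorem~\ref{t:sol}(d), neither process can blow up while the other survives. Hence $\tilde T=T$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}(i)}

\begin{lemma}\label{l:bounded}
The operators $b(M,1)$ stay bounded as $M\to\infty$.
\end{lemma}

\begin{proof}
Suppose not. Along a sequence $M_n\to\infty$, the polynomials $\sum_{j=1}^8p_{n,j}\sigma^j$ of Corollary~\ref{c:diag} then satisfy $r_n=\max_j|p_{n,j}|^{1/j}\to\infty$. Along a subsequence, $s\mapsto\sum_jp_{n,j}(s/r_n)^j$ converges to a non-zero polynomial. For a suitable $s>0$ we obtain $\sigma_n=s/r_n\to0$ and $b(M_n,\sigma_n)\to b\ne0$.

Apply Proposition~\ref{p:path} with $\sigma=0$, $c=e=0$, $x=0$ and smooth $g_0$. Then $X=0$, and $\tilde X=g\cdot0$ solves the deterministic equation
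\[
L\tilde X=N(\tilde X)+(b\,\dd g\,g^{-1},0).
\]
But $L\tilde X=N(\tilde X)$ by Lemma~\ref{l:algebra}. So $b\,\dd g_0\,g_0^{-1}=0$ for every smooth $g_0$, which contradicts $b\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
\emph{Existence.} Let $-\check C$ be a limit point of $b(M,1)$. Proposition~\ref{p:path}, with $\sigma=1$, $c=\check C$ and $e=0$, says that $(g\cdot X,g^{-1})$ is the process $\mathcal A_{\check C}(g_0\cdot x,g_0^{-1})$ driven by the white noise $\tilde\xi$.

\emph{Uniqueness.} Suppose that $e:=c-\check C\ne0$. Take $x=0$ and a smooth $g_0$ with $u_0:=e\,\dd g_0\,g_0^{-1}\ne0$, and put $\tilde x=g_0\cdot0$. Let $(X^e,k)$ be the solution from $(\tilde x,g_0^{-1})$ with coefficients $(1,c,e)$. Let $X^0$ be the solution from $\tilde x$ with coefficients $(1,c,0)$ and the same noise. By Proposition~\ref{p:path}, $g\cdot X$ has the law of $X^e$. So it suffices to distinguish the laws of $X^e$ and $X^0$.

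These two processes share $\Psi$ and $Y$. Their equations \eqref{e:W} differ by the Taylor lift of $P*\one_+u$, where $u=-e\,k^{-1}\dd k$. Take $\nu=\frac54$. Let $\Omega_t$ be the event that the input is bounded by $t^{-\varkappa'}$, where $\varkappa'>0$ is so small that \eqref{e:lip} is then $o(1)$. Since the input has all moments, $\P(\Omega_t^c)=o(t)$.

On $\Omega_t$, both solutions exist up to time $t$, and $u=u_0+o(1)$ uniformly on $[0,t]$. The lift of $P*\one_+u$ has norm $O(t)$ in $\cD^{8/5,0}_0$ on this interval. By \eqref{e:lip}, we get first $\mathbf W^e-\mathbf W^0=O(t)$, and then
\[
X^e_t-X^0_t=(P*\one_+u)(t)+o(t)=tu_0+o(t)\quad\text{in }L^\infty,
\]
uniformly on $\Omega_t$. Put $\varphi(X)=\arctan\langle X-\tilde x,u_0\rangle$ and $\varphi(\dagger)=0$. Since $X^0_t\to\tilde x$, bounded convergence gives
\[
\E\varphi(X^e_t)-\E\varphi(X^0_t)=t\,|u_0|_{L^2}^2+o(t).
\]
All blow-up probabilities are $o(t)$, so the laws differ.

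Finally, $\check C$ is characterised by a property of the maps $\mathcal A_c$, which do not depend on $\chi$.
\end{proof}

\begin{remark}
Uniqueness shows that $b(M,1)\to-\check C$. Taking $c=-b(M,1)$ and $e=0$, we find that the exactly covariant system \eqref{e:classical}, with no mass term for $A$, converges to the covariant solution.
\end{remark}

\section{Markov process on gauge orbits}\label{s:markov}

From now on $M=\infty$, $\sigma=1$, $c=\check C$ and $e=0$. Write $\Lambda_{s,t}(x)$ for the solution $X$ at time $t$, started from $x$ at time $s$. As it is continuous in probability, we may take it jointly measurable in $x$ and the noise.

Let $\bar\Sigma$ be defined like $\Sigma$, with parameters $\bar\eta\in(\eta,-\frac12)$, $\bar\alpha\in(\alpha,\frac12)$ and $\bar\delta\in(1+\frac\beta2,\delta)$. We measure the size of an orbit by
\[
\mu(x)=\inf_{x'\sim x}\bar\Sigma(x').
\]
We regard $\dagger$ as the point at infinity of $\cS$, equivalent only to itself.

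\begin{definition}[{\cite[Sec.~7]{CCHS}}]\label{d:gen}
A \emph{concatenation} is a process $X$, on a filtered space carrying a white noise, together with stopping times $0=\varsigma_0\le\varsigma_1\le\dots\uparrow T^*$ such that:
\begin{itemize}
\item $X_{\varsigma_j}$ is $\cF_{\varsigma_j}$-measurable, and $X_t=\Lambda_{\varsigma_j,t}(X_{\varsigma_j})$ on $[\varsigma_j,\varsigma_{j+1})$;
\item $X_{\varsigma_{j+1}}\sim\Lambda_{\varsigma_j,\varsigma_{j+1}}(X_{\varsigma_j})$;
\item $X_t=\dagger$ if and only if $t\ge T^*$.
\end{itemize}
It is \emph{generative} if it is c\`adl\`ag in $\cS\cup\{\dagger\}$ and, on $\{T^*<\infty\}$, one has $\mu(X_t)\to\infty$ as $t\uparrow T^*$.
\end{definition}

\subsection{Gauge orbits and measurable selections}

We use the Arsenin--Kunugui theorem \cite[Thm~18.18]{K}: a Borel subset of a product of Polish spaces with compact sections has a Borel projection and admits a Borel selection.

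\begin{lemma}\label{l:Gamma}
If $(x,\tilde x,g)\in\Gamma$ and $\Sigma(x)+\Sigma(\tilde x)\le R$, then $|g|_{\cC^{2/5}}\le C_R$. One has $x\sim\tilde x$ if and only if $(x,\tilde x,g)\in\Gamma$ for some $g$. The relation $\sim$ is closed, and $g$ can be chosen as a Borel function of $(x,\tilde x)$.
\end{lemma}

\begin{proof}
Steps 1 and 2 in the proof of Theorem~\ref{t:sol}, with $\sigma=0$, apply to the flow $\flow$. So $\flow_tx$ is continuous in $(t,x)$ with values in $\cS$. For $\Sigma(x)\le R$ it exists up to a time $t_R$, and the weight $-\frac35$ gives
\[
|\flow_tx|_\infty+t^{1/2}|\nabla\flow_tx|_\infty\le C_Rt^{-3/10}.
\]
Take a smooth triple and solve \eqref{e:g} along $\flow x$, starting from $g$. By Lemma~\ref{l:algebra}, $g_t\cdot\flow_tx=\flow_t\tilde x$. Since $G$ is compact, \eqref{e:dg} gives
\[
|\nabla g_t|_\infty\lesssim t^{-3/10},\qquad|\partial_tg_t|_\infty\lesssim t^{-4/5}.
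\]
In particular $g_t$ exists up to $t_R$, and $|g(y)-g(y')|\lesssim t^{1/5}+t^{-3/10}|y-y'|$. The choice $t=t_R|y-y'|^2$ proves the bound, which extends to the closure $\Gamma$.

If $x\sim\tilde x$, the transformations relating $\flow_tx$ to $\flow_t\tilde x$ are therefore relatively compact in $\GG^{0,1/4}$. Any limit point $g$ as $t\to0$ satisfies $(x,\tilde x,g)\in\Gamma$. Conversely, approximate a triple of $\Gamma$ by smooth ones and fix a small $t>0$. The corresponding maps $g_t$ are uniformly Lipschitz. A limit point relates $\flow_tx$ to $\flow_t\tilde x$, and it is smooth by the first identity in \eqref{e:dg}.

The last two claims follow because $\Gamma$ is closed and bounded subsets of $\cC^{2/5}$ are relatively compact in $\cC^{1/4}$.
\end{proof}

Since $\Sigma_r\lesssim r^\varkappa\bar\Sigma$ and $\bar\Sigma$ is lower semicontinuous, the sets $\{\bar\Sigma\le R\}$ are compact by Lemma~\ref{l:compact}. As $\sim$ is closed, $\mu$ is lower semicontinuous and the infimum defining it is attained. The selection theorem gives a Borel map $S$ on $\{\mu<\infty\}$ with
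\[
S(x)\sim x,\qquad\bar\Sigma(S(x))=\mu(x).
\]

\begin{lemma}\label{l:bar}
For every $x\in\cS$, the function $t\mapsto\bar\Sigma(\Lambda_{0,t}(x))$ is almost surely locally bounded on $(0,T)$.
\end{lemma}

\begin{proof}
For zero initial condition, the variance bounds in Proposition~\ref{p:she} apply with the barred parameters, since they then only need $\bar\eta<-\frac12$, $\bar\alpha<\frac12$ and $\beta+2(1-\bar\delta)<0$. They show that $Z$ is continuous for $\bar\Sigma$, and that $P*F_2(Z)$ is continuous in $\cC^{-\varkappa}$ for every $\varkappa>0$.

The rest of $Y$ solves a heat equation whose forcing is locally bounded in $\cC^{\eta-1}$ for $t>0$. Hence $X-Z$ is locally bounded in every $\cC^{-\varkappa}$ on $(0,T)$. The estimate of Lemma~\ref{l:action}, with $g=1$ and barred parameters, concludes the proof. It applies because $1-2\bar\delta-\bar\eta<-1-\beta-\eta\le0$ by \eqref{e:par}, so that the barred value of $\lambda$ is negative.
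\end{proof}

Define the \emph{canonical concatenation} from $x$ as follows. Run the solution until its $\Sigma$-distance from its starting point reaches $1$, apply $S$, and repeat. By Lemma~\ref{l:bar} this is well defined. It is a measurable function of $x$ and the noise.

\subsection{Coupling gauge-equivalent initial conditions}

\begin{lemma}\label{l:couple}
Let $X$ be a concatenation and $\varsigma$ a stopping time. Let $\tilde x$ be $\cF_\varsigma$-measurable, with $\tilde x\sim X_\varsigma$ on $\{\varsigma<T^*\}$. There is a white noise $\tilde\xi$ for the same filtration such that the solution $\tilde X$ driven by $\tilde\xi$, started from $\tilde x$ at time $\varsigma$, satisfies $\tilde X_t\sim X_t$ as long as both are alive. The same holds with the canonical concatenation in place of the solution.
\end{lemma}

\begin{proof}
Suppose first that neither process jumps. Choose $g_0$ measurably by Lemma~\ref{l:Gamma}, and apply Proposition~\ref{p:path} conditionally on $\cF_\varsigma$. We obtain $\tilde\xi$ such that $(X_t,\tilde X_t,g_t)\in\Gamma$ up to the lifetime of $(X,g)$. By Lemma~\ref{l:Gamma}, $g$ stays bounded in $\cC^{1/4}$ while $X$ and $\tilde X$ stay bounded in $\cS$. By Theorem~\ref{t:sol}(d), it survives as long as both of them do.

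In general, use this noise until one of the two processes is due to jump. Jumps preserve orbits, so Theorem~\ref{t:sol}(b) lets us start again at that time. Only finitely many jumps precede any time at which both processes are alive, so the recursion covers all such times. The resulting noise, continued by $\xi$ afterwards, is a predictable rotation of $\xi$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}(ii)}

\begin{proof}
\emph{Existence.} We show that the canonical concatenation $X$ is generative. If $j\ge1$ and $\mu(X_{\varsigma_j})\le R$, then $X_{\varsigma_j}$ lies in the compact set $\{\bar\Sigma\le R\}$. By continuity in the initial condition, there is $t_R>0$ such that
\[
\P(\varsigma_{j+1}-\varsigma_j\ge t_R\mid\cF_{\varsigma_j})\ge\tfrac12
\]
on this event. The conditional Borel--Cantelli lemma gives
\begin{equation}\label{e:limsup}
\mu(X_{\varsigma_j})\to\infty\quad\text{on }\{T^*<\infty\}.
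\end{equation}

Now let $B$ be either $\{\Sigma\le R\}$ or $\{\mu\le R\}$, and let $\varsigma$ be a stopping time. On $\{\varsigma<T^*,\,X_\varsigma\in B\}$, put $\tilde x=X_\varsigma$ in the first case and $\tilde x=S(X_\varsigma)$ in the second. In both cases $\Sigma(\tilde x)\lesssim R$. Couple $X$ to the solution $\tilde X$ from $\tilde x$ by Lemma~\ref{l:couple}. By \eqref{e:limsup} and Lemma~\ref{l:bar}, $\tilde X$ cannot survive beyond $T^*$.

Theorem~\ref{t:sol}(c) therefore gives the hypothesis of Lemma~\ref{l:escape}. So both $\Sigma(X_t)$ and $\mu(X_t)$ tend to infinity as $t\uparrow T^*<\infty$, and $X$ is generative.

\emph{Uniqueness and the Markov property.} Let $X$ be any generative process and fix $s\ge0$. On $\{s<T^*\}$, couple it to the canonical concatenation $\tilde X$ started at time $s$ from an $\cF_s$-measurable $\tilde x\sim X_s$. If one of the two died first, $\mu$ would tend to infinity along it. Along the other, $\mu$ would stay bounded just before that time, by Lemma~\ref{l:bar}. As the two processes are equivalent, this is impossible. Hence $[X_t]=[\tilde X_t]$ for all $t\ge s$.

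Taking $s=0$ shows that the law $\P^{[x]}$ of $[X]$ depends only on $[x]$. Taking $\tilde x=X_s$ shows that the conditional law of $[X_{s+\cdot}]$ given $\cF_s$ is $\P^{[X_s]}$, because $\tilde\xi$ after time $s$ is independent of $\cF_s$. The map $x\mapsto\P^{[x]}$ is Borel and constant on orbits, so it is a kernel for the quotient $\sigma$-algebra. Finally, $[X]$ is continuous because $X$ is c\`adl\`ag and $X_{t-}\sim X_t$.
\end{proof}

\appendix
\section{Regularity structures}\label{s:app}

Fix a non-anticipative truncation $K$ of $P$, as in \cite[Lem.~5.5]{H}, that is invariant under signed permutations of space. As in \cite{CCHS}, the BPHZ constants, and hence $\check C$, refer to such a fixed choice.

A \emph{multiplier of degree} $\mathfrak d$ is a smooth function $a$ on $(0,\infty)$ for which the seminorms
\[
\sup_{0<t\le t_0}t^{\,j+1-\mathfrak d/2}|a^{(j)}(t)|,\qquad j\ge0,\quad t_0>0,
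\]
are finite. Such functions form a Fr\'echet space. Choose smooth compactly supported functions $\varphi_k$ on $\{t>0\}$ that are dual to the monomials $z^k$ up to a large degree and respect the spatial symmetries. We truncate $aP$ as
\[
K_a=aK-\sum_k\varphi_k\int z^kaK .
\]
Then $K_a$ is $\mathfrak d$-regularising and annihilates these monomials, $aP-K_a$ is smooth, and $K_1=K$. Both pieces depend linearly and continuously on $a$.

We use the following results for a subcritical system with polynomial nonlinearities, driven by white noises of degree $-\frac52-\kappa$, with kernels $K_a$ of degree at least $2-\kappa$. We assume that every tree containing a kernel edge has degree at least $-2-4\kappa$. As usual, $\cI$ vanishes on polynomials.

\medskip\noindent\textbf{(R1) The BPHZ model} (\cite[Thm~6.18]{BHZ}, \cite[Thm~2.15]{CH}, \cite{HS}).
Let $\bPi$ be the canonical lift of $\xi^\eps$, and let $\Delta^-$ denote extraction and contraction of subforests. There is a unique character $\ell$ on the unplanted trees of negative degree such that $\hat\bPi=(\ell\otimes\bPi)\Delta^-$ satisfies $\E(\hat\bPi\tau)(0)=0$ on these trees. As $\eps\to0$, the associated models converge in every $L^p$, to a limit independent of $\chi$. In particular, so does each $\hat\bPi\tau$ tested against a smooth function.

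\medskip\noindent\textbf{(R2) The renormalised equation} (\cite[Thms~3.25 and~5.7]{BCCH}).
Let $\eps>0$, and suppose that a modelled distribution satisfies $\mathbf U=\cI[f(\mathbf U,\Xi)]$ modulo polynomials. If $U$ is its reconstruction for the BPHZ model, then the reconstruction of $f(\mathbf U,\Xi)$ is
\[
f(U,\xi^\eps)+\sum_\tau\frac{\ell(\tau)}{\mathrm{sym}(\tau)}\Upsilon[\tau](U).
\]
Here $\mathrm{sym}(\tau)$ is a symmetry factor and $\Upsilon[\tau]$ is the elementary differential. It has one factor $f$ for each vertex, differentiated once for each incoming edge, and in space-time according to the polynomial decoration. This identity is algebraic and holds for any kernels.

\medskip\noindent\textbf{(R3) Singular modelled distributions} (\cite[Secs~6, 7]{H}).
Let $\cD^{\gamma,w}_s$ be the space of modelled distributions of order $\gamma$, with weight $w$ at $t=0$ and regularity $s\le0$. A spatial derivative lowers order, weight and degrees by one. A product has regularity $s_1+s_2$, and its order and weight are
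\[
(\gamma_1+s_2)\wedge(\gamma_2+s_1),\qquad(w_1+s_2)\wedge(w_2+s_1)\wedge(w_1+w_2).
\]
Let $\gamma>0$ and $w\wedge s>-2$, and let $a$ have degree $\mathfrak d$. Outside integer values of the exponents, convolution with $aP$ lifts to an operator $\mathcal P_a\one_+$ with values of order $\gamma+\mathfrak d$ and weight $(w\wedge s)+\mathfrak d$. On $[0,t]$, giving up $2\varkappa$ in the weight gains a factor $t^\varkappa$. The constants in these estimates are polynomial in the norms of the model and the kernel.

The operator is also defined and bounded when $w\wedge s\le-2<(w\wedge s)+\mathfrak d$, provided one prescribes a distribution in $\cC^{w\wedge s}$ that agrees with the reconstruction away from $t=0$. The result then reconstructs to the convolution of $aP$ with that distribution (\cite[Sec.~4.5]{GH}, \cite[App.~A]{CCHS2}).

\medskip
Uniformity in the kernels follows from (R1) alone.

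\begin{lemma}\label{l:kernels}
In every $L^p$, the BPHZ model and the tested variables $\hat\bPi\tau$ are bounded and continuous on bounded sets of multipliers, uniformly in $\eps\in[0,1]$. For a fixed tree, the bound is a constant times a product of one seminorm for each kernel edge.
\end{lemma}

\begin{proof}
Let $\eps>0$. Each component of the model on a fixed tree is the restriction of a continuous multilinear function of the multipliers on its edges, with values in a normed space. The same holds for $\hat\bPi\tau$. Give the edges distinct types. By (R1), this family of multilinear maps, indexed by $\eps$, is pointwise bounded. By the uniform boundedness principle it is equicontinuous, and the bounds pass to $\eps=0$.
\end{proof}

\end{document}
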